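\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\NF}{\mathcal{N}}
\newcommand{\Root}{\operatorname{Root}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\tQ}{\widetilde{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\half}{\tfrac12}

\begin{document}

\title{Root polytopes and Picard groups beyond ranked posets}
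\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The root polytope of a strongly-connected quiver $Q$ defines a Gorenstein Fano toric variety $Y(\F_Q)$. When $Q$ comes from a ranked poset, Rietsch and Williams computed the Picard group of $Y(\F_Q)$ and showed that $Y(\F_Q)$ partially resolves the Hibi variety of the poset. We determine what becomes of these theorems without a rank function. For every $Q$ we decompose the polar dual of the root polytope into projected order polytopes, indexed by what we call \emph{layers}. The layers always give part of a basis of the Picard group, and they give a basis when $Q$ is \emph{locally balanced}. For every poset we give a necessary and sufficient condition for $Y(\F_Q)$ to partially resolve the Hibi variety. We then show that no efficient formula for the Picard rank covers all posets, unless $\mathrm P=\mathrm{NP}$. Computing it is NP-hard once a single edge is added to the Hasse diagram of a ranked poset, and for $n$-element posets it is NP-hard to distinguish Picard rank $1$ from Picard rank at least $n^{1-\varepsilon}$.
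\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $Q$ be a \emph{starred quiver}: a quiver without loops or repeated arrows, whose vertices are a set $V$ of $n\ge1$ \emph{normal} vertices and one further vertex $\star$. An arrow $a:v\to w$ determines the point $u_a=e_w-e_v\in\R^V$, where $e_\star=0$, and the convex hull of these points is the \emph{root polytope} $\Root(Q)$. If $Q$ is strongly-connected, then $\Root(Q)$ is reflexive and terminal \cite{HH,Hig}, \cite[Theorem A]{RW}. Its face fan $\F_Q$ then defines a terminal Gorenstein Fano toric variety $Y(\F_Q)$, whose Picard rank we denote by $\rho(Q)$. Criteria for smoothness were found by Hibi and Higashitani \cite{HH,Hig}. For planar $Q$ one obtains toric quiver varieties \cite[Theorem B]{RW}, whose Cartier divisors were studied by Altmann and van Straten \cite{AvS}.

\begin{definition}
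Let $P$ be a nonempty finite poset and $\hat P=P\cup\{\hat0,\hat1\}$ its bounded extension. We write $Q_P$ for the starred quiver obtained by orienting the Hasse diagram of $\hat P$ upwards and merging $\hat0$ and $\hat1$ into $\star$. The poset $P$ is \emph{ranked} if, for each $v\in P$, all saturated chains from $\hat0$ to $v$ have the same length.
\end{definition}

Motivated by mirror symmetry for Schubert varieties, Rietsch and Williams \cite{RW} proved three theorems under a rank hypothesis.
\begin{itemize}
\item For the quiver of a ranked starred poset, the polar dual of $\Root(Q)$ is a translated marked order polytope \cite[Theorem C]{RW}.
\item For a ranked poset $P$, the fan $\F_{Q_P}$ refines the normal fan $\NF(\OO(P))$ of the order polytope. So $Y(\F_{Q_P})$ is a small partial resolution of the Hibi variety $Y_{\OO(P)}$ \cite[Theorem D]{RW}.
\item For a ranked poset $P$, the rank $\rho(Q_P)$ is the number of maximal elements of a \emph{canonical extension} of $P$, which is defined using the facets of $\Root(Q_P)$ \cite[Theorem F]{RW}.
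\end{itemize}
Our aim is to find out how much of this survives in general. The following construction takes the place of the rank function.

\begin{definition}\label{def:layers}
Let $Q$ be a strongly-connected starred quiver, and let $d(v,w)$ be the length of a shortest oriented path from $v$ to $w$. The \emph{unrolled quiver} $\tQ$ has the vertices
\[
(v,r),\qquad v\in V\cup\{\star\},\quad r\in\half\Z,\quad -d(\star,v)\le r\le d(v,\star).
\]
It has an arrow $(v,r)\to(w,r-1)$ whenever both pairs are vertices and $v\to w$ is an arrow of $Q$. The part of $\tQ$ where $r\in\Z$ is denoted $\tQ_\Z$. The connected components of the remaining part are the \emph{sheets} of $Q$. A \emph{layer} is a class of sheets under translation of the coordinate $r$.

We call $Q$ \emph{locally balanced} if no connected component of $\tQ_\Z\setminus\{(\star,0)\}$ contains two vertices lying over the same vertex of $Q$.
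\end{definition}

Each sheet $K$ is an acyclic quiver, so it has an order polytope $\OO(K)$, consisting of the functions $K\to[0,1]$ that weakly increase along arrows. Let $\pi:\R^K\to\R^V$ be summation over the fibres of $K\to V$.

\begin{mainthm}\label{A}
Let $Q$ be any strongly-connected starred quiver.
\begin{enumerate}
\item The polar dual of $\Root(Q)$ is a translate of the Minkowski sum $\sum_K\pi(\OO(K))$ over all sheets $K$.
\item The summand $\pi(\OO(K))$ is the polytope of a nef Cartier divisor $H_K$ that depends only on the layer of $K$. The classes $[H_K]$, one for each layer, are part of a basis of $\Pic(Y(\F_Q))$.
\item If $Q$ is locally balanced, these classes are a basis. In particular $\rho(Q)$ is the number of layers.
\end{enumerate}
\end{mainthm}

Theorem~\ref{A} is proved as Propositions~\ref{p:nef} and~\ref{p:basis} and Theorem~\ref{t:basis}. The quiver $\tQ$ has $O(n^2)$ vertices, so the hypothesis and the basis in (3) can be computed in polynomial time, without listing facets. All the quivers in the three theorems of \cite{RW} above are locally balanced. The class is much larger, however: the normal part of a locally balanced quiver need not have any grading, and may contain oriented cycles (Example~\ref{ex:lb}).

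For marked order polytopes, the decomposition in (1) is that of Pegel \cite{Pegel} and Fang--Fourier--Pegel \cite{FFP}, split into connected components. Unrolling a system of difference inequalities into a poset is also a known device for describing its integer solutions \cite{HN,Propp}. What we add is its connection with the Picard group.

Next we give the exact range of the refinement theorem.

\begin{definition}\label{def:zigzag}
A \emph{zigzag} of $P$ is a path $\hat0=v_0,v_1,\dots,v_k=\hat1$ with distinct vertices in the undirected Hasse diagram of $\hat P$. Let $h_i$ be the number of upward steps minus the number of downward steps among the first $i$ steps. The \emph{height} of the zigzag is $h_k$. The zigzag is \emph{taut} if, for all $i,j$, every saturated chain from $v_i$ up to $v_j$ has length at least $h_j-h_i$.
\end{definition}

\begin{mainthm}\label{B}
Let $P$ be any finite poset. Then $\F_{Q_P}$ refines $\NF(\OO(P))$ if and only if every taut zigzag of $P$ has positive height. In either case, $Y_{\OO(P)}$ has a small projective toric resolution.
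\end{mainthm}

This combines Theorem~\ref{t:refine} and Proposition~\ref{p:small}. In a ranked poset every zigzag has positive height, so \cite[Theorem D]{RW} is recovered as far as refinement is concerned. Tautness is modelled on the distance conditions in the smoothness criteria of \cite{HH,Hig}.

One would like a formula for $\rho(Q_P)$ as explicit as Theorem~\ref{A}(3) that is valid for every poset. Our last two results show that there is none, unless $\mathrm P=\mathrm{NP}$. The difficulty begins one edge away from the ranked case.

\begin{mainthm}\label{C}
Given a poset $P$ and an integer $k$, it is NP-complete to decide whether $\rho(Q_P)\le k$. This remains true for posets whose Hasse diagram is obtained from that of a ranked poset by adding one edge.
\end{mainthm}

\begin{mainthm}\label{D}
For every $\varepsilon>0$ it is NP-hard to distinguish between the following two cases, for a poset $P$ with $n$ elements:
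\begin{enumerate}
\item $\rho(Q_P)=1$, and $\F_{Q_P}$ does not refine $\NF(\OO(P))$;
\item $\rho(Q_P)\ge n^{1-\varepsilon}$, and $\F_{Q_P}$ refines $\NF(\OO(P))$.
\end{enumerate}
Deciding whether $\rho(Q_P)=1$ is NP-complete, and deciding whether $\F_{Q_P}$ refines $\NF(\OO(P))$ is coNP-complete.
\end{mainthm}

The exponent in Theorem~\ref{D} cannot be raised above $1$, since He and Nill \cite{HeNill} have shown that Gorenstein Fano toric $n$-folds have Picard rank at most $2n$. Related hardness results concern degeneracy of linear programs \cite{CKM} and integral Minkowski decomposability of polygons \cite{GL}. In our setting the input is only a poset, and all vertices of the root polytope have coordinates in $\{0,\pm1\}$.

Section~\ref{s:prelim} translates the Cartier and nef conditions into conditions on cycles. Section~\ref{s:layers} develops the layers of a quiver and proves Theorem~\ref{A}. Section~\ref{s:posets} compares $\F_{Q_P}$ with the normal fan of the order polytope, and Section~\ref{s:hard} proves Theorems~\ref{C} and~\ref{D}.

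\section{Divisors and tight cycles}\label{s:prelim}

From now on $Q$ is a strongly-connected starred quiver with arrow set $A$. A \emph{labeling} is a function $L:V\cup\{\star\}\to\R$ with $L(\star)=0$, viewed as a point of $\R^V$. We identify $c\in\Z^A$ with the torus-invariant Weil divisor $\sum_ac(a)D_a$ on $Y(\F_Q)$. Its polytope is
\[
\Delta_c=\{L\mid c(a)+L(w)-L(v)\ge0\text{ for all }a:v\to w\}.
\]
The all-ones vector $\one$ is the anticanonical divisor, and $\Delta:=\Delta_\one$ is the polar dual of $\Root(Q)$. The principal divisors are the vectors $c(a)=p(v)-p(w)$ with $p$ an integer labeling. Thus the class group $\Cl(Y(\F_Q))$ is free of rank $|A|-n$.

Walks, paths and cycles may traverse arrows in either direction, unless they are called oriented. Paths and cycles do not repeat vertices. For a walk $z$, let $c(z)$ be the sum of $c$ over the forward steps minus the sum over the backward steps. A divisor is principal exactly when it vanishes on all cycles.

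\begin{definition}
An arrow $v\to w$ is \emph{tight} at $L\in\Delta$ if $L(w)=L(v)-1$. A cycle is \emph{tight} if all its arrows are tight at one common point of $\Delta$.
\end{definition}

The cones of $\F_Q$ are spanned by the sets $\{u_a\mid a\text{ tight at }L\}$. So by \cite[Chapters 4 and 6]{CLS}, the divisor $c$ is Cartier if and only if for each $L\in\Delta$ there is an integer labeling $p_L$ with
\begin{equation}\label{e:cartier}
c(a)+p_L(w)-p_L(v)=0\qquad\text{for all $a:v\to w$ that are tight at $L$.}
\end{equation}
It is moreover nef if and only if each $p_L$ can be chosen in $\Delta_c$, and then $\Delta_c$ is the convex hull of the $p_L$. The first part of the next lemma is the Cartier criterion of \cite[Section 5]{RW}.

\begin{lemma}\label{l:cycles}
Let $c\in\Z^A$.
\begin{enumerate}
\item $c$ is Cartier if and only if $c(z)=0$ for every tight cycle $z$.
\item $c$ is Cartier and nef if and only if $c(z)\ge0$ for every cycle $z$ whose backward arrows are tight at a common point of $\Delta$.
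\end{enumerate}
\end{lemma}

\begin{proof}
Fix $L\in\Delta$. The system \eqref{e:cartier} has an integer solution exactly when $c$ vanishes on the cycles formed by the arrows tight at $L$. This gives (1).

For (2), give each arrow $a$ the cost $c(a)$, and for each $a$ tight at $L$ add an opposite arrow of cost $-c(a)$. Up to sign and an additive constant, a solution of \eqref{e:cartier} lying in $\Delta_c$ is a feasible potential for these costs. An integer feasible potential exists exactly when no oriented cycle has negative cost \cite[Theorem 8.2]{Schrijver}. Apart from cycles of cost zero that go back and forth along one arrow, these oriented cycles are the cycles of $Q$ whose backward arrows are tight at $L$.
\end{proof}

\begin{remark}\label{r:NP}
By (1), $\rho(Q)$ is $|A|-n$ minus the dimension of the span of the tight cycles. So the inequality $\rho(Q)\le k$ has a certificate of polynomial size: a list of $|A|-n-k$ linearly independent cycles, each with a vertex of $\Delta$ at which it is tight.
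\end{remark}

\section{The general setting: layers and the Picard group}\label{s:layers}

In this section we prove Theorem~\ref{A}, and then make it explicit for quivers whose normal part has a grading.

\subsection{The divisor of a sheet}
Put $L_-(v)=-d(\star,v)$ and $L_+(v)=d(v,\star)$. Every $L\in\Delta$ satisfies $L_-\le L\le L_+$, and for each arrow $v\to w$ we have
\begin{equation}\label{e:interlace}
L_-(v)\le L_-(w)+1\le L_+(v)\le L_+(w)+1.
\end{equation}
The outer inequalities are triangle inequalities, and say that $L_\pm\in\Delta$. The middle one holds because $v$ and $w$ are not both $\star$. By a \emph{half-integer} we mean an element of $\Z+\half$.

\begin{definition}
For a sheet $K$, an arrow $a:v\to w$ and a real number $x$, let
\[
\Phi_K(v,x)=\#\{s<x\mid(v,s)\in K\},\qquad H_K(a)=\Phi_K(v,L_-(w)+1).
\]
\end{definition}

By \eqref{e:interlace}, $H_K(a)$ is the number of vertices of $K$ over $v$ minus the number of arrows of $K$ over $a$. Hence $H_K$ depends only on the layer of $K$.

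\begin{lemma}\label{l:slack}
Let $a:v\to w$ be an arrow, and let $x\in[L_-(v),L_+(v)]$ and $y\in[L_-(w),L_+(w)]$ satisfy $x\le y+1$. Then $H_K(a)+\Phi_K(w,y)-\Phi_K(v,x)\ge0$, with equality if $x=y+1$.
\end{lemma}

\begin{proof}
Let $S$ be the set of half-integers $s$ such that $(v,s)\in K$ or $(w,s-1)\in K$. For $s<L_-(w)+1$ only the first condition can hold, and for $s>L_+(v)$ only the second. For the remaining $s$, both pairs are vertices of $\tQ$ by \eqref{e:interlace}, and they are adjacent, so the two conditions are equivalent. Therefore
\[
\Phi_K(v,x)=\#\{s\in S\mid s<x\},\qquad H_K(a)+\Phi_K(w,y)=\#\{s\in S\mid s<y+1\}.\qedhere
\]
\end{proof}

\begin{proposition}\label{p:nef}
The divisor $H_K$ is Cartier and nef, with polytope $\pi(\OO(K))$. Moreover
\[
\Delta=L_-+\sum_K\pi(\OO(K)),
\]
where the sum is over all sheets.
\end{proposition}

\begin{proof}
For $L\in\Delta$ put $p_L(v)=\Phi_K(v,L(v))$. By Lemma~\ref{l:slack}, this integer labeling lies in $\Delta_{H_K}$ and satisfies \eqref{e:cartier}. So $H_K$ is Cartier and nef, and $\Delta_{H_K}$ is the convex hull of the $p_L$.

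The set $\{(v,s)\in K\mid s<L(v)\}$ is closed under following arrows, and $\pi$ maps its characteristic function to $p_L$. Thus $\Delta_{H_K}\subseteq\pi(\OO(K))$. Conversely, let $f\in\OO(K)$, extended by zero outside $K$, and let $a:v\to w$. Then
\[
\pi f(v)-\pi f(w)\le\sum_{s:\,(v,s)\in K}\bigl(f(v,s)-f(w,s-1)\bigr)\le H_K(a),
\]
since a term is at most $0$ if $(w,s-1)\in K$ and at most $1$ otherwise. So $\pi f\in\Delta_{H_K}$.

Finally, $\sum_KH_K(a)=1+L_-(w)-L_-(v)$, so the polytope of $\sum_KH_K$ is $\Delta-L_-$. The polytope of a sum of nef Cartier divisors is the Minkowski sum of their polytopes.
\end{proof}

\subsection{The lattice spanned by the layers}

\begin{definition}
A \emph{potential} for $c\in\Z^A$ is an integer function $\Phi$ on the vertices of $\tQ_\Z$, with $\Phi(\star,0)=0$, such that $c(a)=\Phi(v,r)-\Phi(w,r-1)$ for every arrow $(v,r)\to(w,r-1)$ of $\tQ_\Z$, where $a$ is the arrow $v\to w$.
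\end{definition}

\begin{proposition}\label{p:basis}
The classes $[H_K]$, one for each layer, are a basis of a direct summand of $\Cl(Y(\F_Q))$, and hence of a direct summand of $\Pic(Y(\F_Q))$. A class $[c]$ lies in this summand if and only if $c$ has a potential.
\end{proposition}

\begin{proof}
A principal divisor has a potential that does not depend on $r$, and $\Phi_K$ is a potential for $H_K$ by Lemma~\ref{l:slack}. Conversely, let $\Phi$ be a potential for $c$. An arrow of a sheet, shifted by $\half$ or by $-\half$, is an arrow of $\tQ_\Z$. Hence the difference $\Phi(v,s+\half)-\Phi(v,s-\half)$ has a constant value $\lambda_K$ on each sheet $K$. Put $p(v)=\Phi(v,L_-(v))$. For $a:v\to w$, the inequalities \eqref{e:interlace} allow us to take $r=L_-(w)+1$ in the definition of a potential. Telescoping along the fibre over $v$ gives
\[
c(a)=\Phi(v,L_-(w)+1)-p(w)=p(v)-p(w)+\sum_K\lambda_KH_K(a).
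\]
So $[c]$ is an integer combination of the $[H_K]$.

It remains to find, for each sheet $K$, a closed walk $z$ with $H_K(z)=1$ and with $H_{K'}(z)=0$ for all sheets $K'$ in other layers. Let $X_\star$ be the component of $(\star,0)$ in $\tQ_\Z$. Shortest paths to and from $\star$ lift to $\tQ_\Z$, so $X_\star$ contains all the vertices $(v,L_\pm(v))$. If $X$ is any other component of $\tQ_\Z$, it follows that $X+\half$ is a connected set of vertices of $\tQ$. A neighbor of this set, shifted by $-\half$, is adjacent to $X$ and so belongs to $X$. Thus $X+\half$ is a sheet, and likewise so is $X-\half$.

Now choose $(v,s)\in K$, and let $\alpha<s<\beta$ be the nearest integers on either side with $(v,\alpha),(v,\beta)\in X_\star$. By the previous paragraph, for each half-integer $s'\in(\alpha,\beta)$ the sheet through $(v,s')$ is the translate $K+(s'-s)$. Let $z$ be the image in $Q$ of a path in $X_\star$ from $(v,\beta)$ to $(v,\alpha)$. For any sheet $K'$,
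\[
H_{K'}(z)=\Phi_{K'}(v,\beta)-\Phi_{K'}(v,\alpha)=\#\{s'\in(\alpha,\beta)\mid(v,s')\in K'\}.
\]
This is $0$ unless $K'$ is a translate of $K$. It is $1$ for $K'=K$, because a finite set differs from its nontrivial translates.
\end{proof}

\subsection{Locally balanced quivers}

\begin{lemma}\label{l:extend}
Suppose that $Q$ is locally balanced, and let $X$ be a component of $\tQ_\Z\setminus\{(\star,0)\}$. Then there is a point $L_X\in\Delta$ with $L_X(v)=r$ for all $(v,r)\in X$.
\end{lemma}

\begin{proof}
Let $X^+=X\cup\{(\star,0)\}$ and put $L_X(y)=\max\{r-d(v,y)\mid(v,r)\in X^+\}$. This function drops by at most $1$ along each arrow. So it suffices to show that $r-d(v,w)\le r'$ for all $(v,r),(w,r')\in X^+$.

Fix a shortest oriented path from $v$ to $w$. If it meets $\star$, then $d(v,w)=L_+(v)-L_-(w)\ge r-r'$. Suppose that it avoids $\star$ and that $r-d(v,w)>r'$. Each vertex $y$ on the path then satisfies
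\[
L_-(y)\le r'+d(y,w)<r-d(v,y)\le L_+(y).
\]
So the path lifts to a path in $X$ from $(v,r)$ to $(w,r-d(v,w))$. Now $X$ has two vertices over $w$, a contradiction.
\end{proof}

\begin{theorem}\label{t:basis}
If $Q$ is locally balanced, then the classes $[H_K]$, one for each layer, are a basis of $\Pic(Y(\F_Q))$.
\end{theorem}

\begin{proof}
Let $c$ be Cartier. For each $X$ as in Lemma~\ref{l:extend}, choose a solution $p_X$ of \eqref{e:cartier} at $L=L_X$. Put $\Phi(v,r)=p_X(v)$ for $(v,r)\in X$, and $\Phi(\star,0)=0$. Every arrow of $\tQ_\Z$ has both ends in some $X^+$, and then it lies over an arrow that is tight at $L_X$. So $\Phi$ is a potential for $c$, and Proposition~\ref{p:basis} applies.
\end{proof}

\begin{example}\label{ex:lb}
Let $G$ be any quiver without loops, possibly with repeated arrows. Replace each arrow by an oriented path of any length $k\ge5$, and attach an oriented cycle $\star\to v^-\to v\to v^+\to\star$ at each original vertex $v$. In the resulting quiver $Q$ we have $L_\pm(v)=\pm2$ at the original vertices, so none of the long paths lifts in its entirety to $\tQ$. Hence each component of $\tQ_\Z\setminus\{(\star,0)\}$ lies over a tree in $Q$, and $Q$ is locally balanced. There is one layer for each vertex of $G$, consisting of $4$ sheets, and one for each arrow of $G$, consisting of $k-4$ sheets.

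If $G$ is acyclic, then $Q=Q_P$ for a poset $P$ with one maximal and one minimal element for each vertex of $G$. So, in contrast with the ranked case, $\rho(Q_P)$ is not bounded in terms of the number of extremal elements of $P$.
\end{example}

\begin{example}
Some hypothesis is needed in Theorem~\ref{t:basis}. If $Q$ has all six arrows on $\{\star,v,w\}$, its sheets are $(v,\half)\to(w,-\half)$ and $(w,\half)\to(v,-\half)$. Proposition~\ref{p:nef} writes the hexagon $\Delta$ as a sum of two triangles, whereas $\rho(Q)=4$.
\end{example}

\subsection{Balanced quivers}\label{s:balanced}
Call $Q$ \emph{balanced} if there is a function $R:V\to\Z$ with $R(w)=R(v)+1$ for every arrow $v\to w$ between normal vertices. Then $r+R(v)$ is constant on each component of $\tQ\setminus\{(\star,0)\}$, so $Q$ is locally balanced.

In this case we use the coordinates $g=L+R$ on $\Delta$, and write $g_\pm=L_\pm+R$. The points of $\Delta$ are the functions $g$ on $V$ that weakly increase along arrows and satisfy $g_-\le g\le g_+$. An arrow between normal vertices is tight when $g$ agrees at its two ends. The layers correspond to the distinct sets that occur as connected components of
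\[
\{v\in V\mid g_-(v)<s<g_+(v)\},\qquad s\in\Z+\half .
\]
For $r\in\Z$, let $g_r(v)$ be the point of the interval $[g_-(v),g_+(v)]$ nearest to $r$. Then $g_r$ is a point of $\Delta$.

\begin{corollary}\label{c:few}
Let $Q$ be balanced. A divisor is Cartier if, for every $r\in\Z$, it vanishes on all cycles that are tight at $g_r$.
\end{corollary}

\begin{proof}
Each $L_X$ in Lemma~\ref{l:extend} may be taken to be one of the points $g_r$. The proof of Theorem~\ref{t:basis} then produces a potential, and a divisor with a potential is Cartier by Propositions~\ref{p:nef} and~\ref{p:basis}.
\end{proof}

\begin{example}
Let $P$ be ranked, with rank function $R$ equal to $1$ on the minimal elements. Then $g_-=0$, and $g_+(v)-1$ is the least rank of a maximal element above or equal to $v$. If $K$ is a layer and $r=\min_Kg_+$, then $K$ is a component of $\{g_+\ge r\}$ containing a maximal element of rank $r-1$, and conversely each such component is a layer. So $\rho(Q_P)$ counts maximal elements, where two of them are identified if they have the same rank $r-1$ and are connected within $\{g_+\ge r\}$. This is the count of \cite[Theorem F]{RW}, expressed without reference to facets.
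\end{example}

\section{The poset setting: relation to order polytopes}\label{s:posets}

Let $P$ be any finite poset, let $Q=Q_P$, and let $H$ be the sum of the divisors $D_a$ over the arrows that end at $\hat1$. Then $\Delta_H=\OO(P)$, and the minimum of $u_a$ on $\OO(P)$ is $-H(a)$. By the correspondence between nef divisors and support functions \cite[Chapter 6]{CLS},
\begin{equation}\label{e:H}
\F_Q\text{ refines }\NF(\OO(P))\quad\Longleftrightarrow\quad H\text{ is Cartier and nef on }Y(\F_Q).
\end{equation}
Each zigzag is a cycle of $Q$. The divisor $H$ takes the value $1$ on zigzags, $-1$ on reversed zigzags, and $0$ on all other cycles.

\begin{theorem}\label{t:refine}
For any finite poset $P$ the following are equivalent.
\begin{enumerate}
\item $\F_{Q_P}$ does not refine $\NF(\OO(P))$.
\item Some zigzag has all its upward steps tight at a common point of $\Delta$.
\item Some taut zigzag has height at most $0$.
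\end{enumerate}
\end{theorem}

\begin{proof}
The equivalence of (1) and (2) follows from \eqref{e:H} and Lemma~\ref{l:cycles}(2), because the backward arrows of a reversed zigzag are the upward steps of the zigzag.

Suppose that the zigzag $\zeta$ satisfies (2). Consider the functions $L:\hat P\to\R$ with $L(\hat0)=0$ and $L(\hat1)\ge0$ such that the \emph{slack} $1+L(w)-L(v)$ is nonnegative on every cover $v\lessdot w$ and is zero on the upward steps of $\zeta$. There is such a function by (2). Choose one with as many covers of slack zero as possible, and let $C$ be the component of $\hat1$ in the graph formed by those covers.

Assume that $\hat0\notin C$. Then $\zeta$ enters $C$ along a cover of positive slack, which must be a downward step. So there are covers $v\lessdot w$ with $v\in C$ and $w\notin C$. Increase $L$ on $C$ by the least slack of such a cover. All slacks stay nonnegative, those that were zero stay zero, and a new one becomes zero. This contradicts the choice of $L$. Hence $\hat0\in C$, and there is a zigzag all of whose steps have slack zero. For this zigzag $h_i=-L(v_i)$, so it is taut and has height $-L(\hat1)\le0$. This proves (3).

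Finally, let $v_0,\dots,v_k$ be a taut zigzag of height $-t\le0$. For $v\le y$ in $\hat P$, let $\delta(v,y)$ be the least length of a saturated chain from $v$ to $y$, and put
\[
L(y)=\max\{-h_i-\delta(v_i,y)\mid v_i\le y\}.
\]
This function has nonnegative slacks, and tautness gives $L(v_i)=-h_i$. In particular $L(\hat0)=0$ and $L(\hat1)=t$. So $L|_P$ is a point of $\Delta_{\one+tH}$ at which the inequalities of all arrows of the zigzag are equalities. If $H$ were Cartier and nef, then $\one+tH$ would be ample, and its polytope would have normal fan $\F_Q$. The zigzag would then be a tight cycle on which $H$ is nonzero, contradicting Lemma~\ref{l:cycles}(1). So (3) implies (1).
\end{proof}

For balanced quivers the criterion only involves the extremal elements.

\begin{corollary}\label{c:balanced}
Suppose that $R:P\to\Z$ satisfies $R(w)=R(v)+1$ whenever $v\lessdot w$ in $P$. Then $\F_{Q_P}$ refines $\NF(\OO(P))$ if and only if $R(x)\le R(y)+1$ for every minimal element $x$ and maximal element $y$ in the same connected component of $P$.
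\end{corollary}

\begin{proof}
A zigzag that enters $P$ at $x$ and leaves it at $y$ has height $R(y)-R(x)+2$, so the condition is sufficient.

If the condition fails for $x$ and $y$, choose an integer $r$ with $R(y)+1\le r\le R(x)-1$. In the notation of Section~\ref{s:balanced}, the filter $U=\{g_-\ge r\}$ contains $x$ and the ideal $I=\{g_+\le r\}$ contains $y$. They are disjoint because $g_-<g_+$. Take a shortest path from $U$ to $I$ in the Hasse diagram of $P$. Its first and last steps go down, and $g_r=r$ at its inner vertices. Prolong it by a shortest chain from $\hat0$ to its first vertex and a shortest chain from its last vertex to $\hat1$. The first chain is tight at $g_-$, so its elements in $P$ lie in $U$, where $g_r=g_-$. Similarly the second chain runs in $I$, where $g_r=g_+$. We obtain a zigzag whose upward steps are tight at $g_r$, and Theorem~\ref{t:refine} applies.
\end{proof}

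\begin{example}
Let $P$ consist of a chain $w_0\lessdot\dots\lessdot w_k$ with $k\ge1$ and two more elements $x\lessdot w_k$ and $y\gtrdot w_0$. It is ranked only for $k=1$, while Corollary~\ref{c:balanced} shows that the refinement holds exactly for $k\le3$. The cases $k=4$ and $k=5$ are the two non-ranked examples drawn in \cite[Section 4]{RW}.
\end{example}

The small resolutions of Hibi varieties in \cite{RW} factor through $Y(\F_{Q_P})$. Their unimodularity argument can instead be applied to the Hibi variety directly, and then no hypothesis on $P$ is needed.

\begin{proposition}\label{p:small}
For any finite poset $P$, the variety $Y_{\OO(P)}$ has a small projective toric resolution. Its Picard rank is the number of covers in $\hat P$ minus $|P|$.
\end{proposition}

\begin{proof}
The rays of $\NF(\OO(P))$ are spanned by the $u_a$. By \cite[Proposition 11.1.7]{CLS} there is a simplicial refinement with the same rays that induces a projective morphism. The generators of each maximal cone correspond to a spanning tree of $Q_P$, so they are a basis of $\Z^P$. The refinement is therefore smooth, and its Picard group is the class group, of rank $|A|-n$.
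\end{proof}

\begin{remark}
The same count applies to any small toric resolution of $Y(\F_{Q_P})$. It equals the number of maximal elements of $P$ plus the cycle rank of the Hasse diagram of $P\cup\{\hat0\}$. The second term is missing from the last assertion of \cite[Theorem F]{RW}. For the product of two $2$-element chains, for instance, the resolution has Picard rank $2$.
\end{remark}

\section{The complexity of the Picard rank}\label{s:hard}

We now prove Theorems~\ref{C} and~\ref{D}. The statement $\rho(Q_P)\le k$ is in NP by Remark~\ref{r:NP}. The refinement property is in coNP by Theorem~\ref{t:refine}, since tautness can be checked by computing shortest chains. For hardness we reduce from the satisfiability problem and the Hamiltonian path problem \cite{GJ}.

\subsection{One edge away from a ranked poset}

Let $\varphi$ be a formula in conjunctive normal form with variables $\xi_1,\dots,\xi_N$ and $m$ nonempty clauses. By adding variables and clauses of the form $\xi_i\vee\neg\xi_i$, we may assume that every literal occurs and that $\xi_1$ does not occur in the first clause.

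Form a graph $\Gamma$ from vertices $s_0,\dots,s_N$ by joining $s_{i-1}$ to $s_i$ with two internally disjoint paths. The edges of one path are the occurrences of $\xi_i$ in $\varphi$, and the edges of the other are the occurrences of $\neg\xi_i$. We define a ranked poset $P$ as follows.
\begin{itemize}
\item The vertices of $\Gamma$ are the elements of rank $1$.
\item Each occurrence is an element of rank $2$, covering its two ends in $\Gamma$.
\item There are elements $b_0,\dots,b_m$ of rank $3$, and each occurrence in the $j$th clause is covered by $b_{j-1}$ and $b_j$.
\item A \emph{tail of type $\mu$} at an element is a saturated chain of new elements above it, ending in a maximal element of rank $\mu-1$. We attach a tail of type $4$ at every vertex of $\Gamma$, one of type $3$ at $s_N$, one of type $5$ at $b_m$, and one of type $8$ at each of $s_0,b_0,\dots,b_{m-1}$.
\end{itemize}
Let $y$ be the element of rank $2$ in the tail of type $8$ at $s_0$. Let $P'$ be obtained from $P$ by adding the relation $b_0<y$. Since $s_0\not\le b_0$ in $P$, the quiver $Q_{P'}$ is $Q_P$ with one extra arrow $e:b_0\to y$.

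We use the coordinates $g=L+R$, with $R$ the rank function of $P$. For $Q_P$, the polytope $\Delta$ consists of the order-preserving functions $g\ge0$ that are at most $\mu$ on every tail of type $\mu$. For $Q_{P'}$ there is one more inequality,
\begin{equation}\label{e:extra}
g(b_0)\le g(y)+2 .
\end{equation}

\begin{lemma}\label{l:sat}
The arrow $e$ lies on a tight cycle of $Q_{P'}$ if and only if $\varphi$ is satisfiable.
\end{lemma}

\begin{proof}
Given a satisfying assignment, put $g=3$ on the vertices of $\Gamma$, on the false occurrences and on $y$. Put $g=5$ on the true occurrences and on the $b_j$. On all remaining elements of a tail, let $g$ be its type. This function is order-preserving on $P$, with equality in \eqref{e:extra}. The false occurrences form a path from $s_0$ to $s_N$, and true occurrences join $b_0$ to $b_m$. Together with $e$, the cover $s_0\lessdot y$ and the tails of types $3$ and $5$, they give a tight cycle.

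Conversely, let a cycle through $e$ be tight at $g$. Then $g(b_0)=g(y)+2$, while $g$ is constant along tight covers of $P$. So the cycle passes through $\star$, and consists of $e$ and two tight paths from $b_0$ and from $y$ to $\star$. At the normal end of a tight arrow incident to $\star$, the value of $g$ is $0$ or the type of the corresponding tail. Hence $g(b_0),g(y)\in\{0,3,4,5,8\}$, which forces $g(b_0)=5$ and $g(y)=3$.

The path from $b_0$ therefore ends with the tail at $b_m$. It avoids the vertices of $\Gamma$, where $g\le4$. So it passes through every $b_j$ and through an occurrence in every clause, and $g=5$ on all of these. The path from $y$ goes through $s_0$, ends with the tail of type $3$ at $s_N$, and avoids the $b_j$. So it follows a path in $\Gamma$ from $s_0$ to $s_N$. Thus, for each $i$, we have $g=3$ on all occurrences of one of the literals $\xi_i,\neg\xi_i$. Declare that literal false. Every clause has an occurrence with $g=5$, and this occurrence is true.
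\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
In $Q_P$ we have $g_-(b_0)=g_-(y)=0$ and $g_+(b_0)=g_+(y)=8$, so all the points $g_r$ satisfy \eqref{e:extra}. By Corollary~\ref{c:few}, forgetting the coefficient of $e$ sends Cartier divisors for $Q_{P'}$ to Cartier divisors for $Q_P$. Writing $\mathcal C'$ and $\mathcal C$ for these two groups of torus-invariant divisors, we have $\mathcal C'\subseteq\mathcal C\oplus\Z D_e$.

A tight cycle of $Q_{P'}$ that avoids $e$ is tight in $Q_P$. So the inclusion is an equality if $e$ lies on no tight cycle. Otherwise no nonzero multiple of $D_e$ lies in $\mathcal C'$, and $\mathcal C'$ has smaller rank. By Lemma~\ref{l:sat}, $\varphi$ is satisfiable if and only if $\rho(Q_{P'})\le\rho(Q_P)$. The number $k=\rho(Q_P)$ can be computed in polynomial time by Theorem~\ref{A}.
\end{proof}

\subsection{Picard rank one versus almost linear Picard rank}

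The second reduction recognizes a Hamiltonian path by its total gain, a familiar device for group-labeled graphs (see for example \cite{KKY}). We arrange that one such path imposes relations on many divisors at once.

Let $G_0$ be a simple graph with $N\ge2$ vertices, and let $q\ge3$. Put
\[
M=2^q,\qquad\mu=(2N-1)M,\qquad J=\{j\in\Z\mid(N-1)M<j<NM\}.
\]
Then $|J|=M-1$, and $J$ is preserved by $j\mapsto\mu-j$. We build a quiver $G$ whose arrows $e$ carry \emph{gains} $\gamma_e\ge0$. Replace each edge of $G_0$ by two opposite arrows of gain $M$. Add pairwise disjoint arrows $e_0,\dots,e_q$ on new vertices, with gains $1,1,2,4,\dots,2^{q-1}$, and add one more vertex $o$. Finally, join every two distinct vertices by an arrow of gain $0$. The gain of a path is the signed sum of the gains of its arrows.

The Hasse diagram of $\hat P$ is the union of the following saturated chains, whose unnamed inner elements are all distinct.
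\begin{itemize}
\item A cover $\hat0\lessdot v$ for each vertex $v$ of $G$.
\item For each arrow $e:v\to w$ of $G$, with a new element $z_e$: a \emph{first leg} of length $2$ from $v$ to $z_e$, a \emph{second leg} of length $2+\gamma_e$ from $w$ to $z_e$, and a chain of length $\mu-3$ from $z_e$ to $\hat1$.
\item A \emph{spine} $\hat0\lessdot y_1\lessdot\dots\lessdot y_{\mu-1}$, a cover $y_{\mu-1}\lessdot\hat1$, and a \emph{bridge} of length $\mu-2$ from $o$ to $y_{\mu-1}$.
\item For each $j\in J$, a \emph{tooth} of length $2$ from $y_{j-2}$ to $\hat1$.
\end{itemize}
Put $g(v)=L(v)+1$, $g(z_e)=L(z_e)+3$ and $g(y_i)=L(y_i)+i$. The projection of $\Delta$ to these coordinates is cut out by
\begin{equation}\label{e:system}
\begin{gathered}
0\le g(v),\qquad\max\{g(v),g(w)-\gamma_e\}\le g(z_e)\le\mu\quad(e:v\to w),\\
0\le g(y_1)\le\dots\le g(y_{\mu-1})\le\mu,\qquad g(o)\le g(y_{\mu-1}),\qquad g(y_{j-2})\le j\quad(j\in J).
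\end{gathered}
\end{equation}
Indeed, a solution extends to the unnamed elements by linear interpolation. All arrows of a chain are tight exactly when the corresponding inequality is an equality.

\begin{lemma}\label{l:no}
If $G_0$ has no Hamiltonian path, then $\rho(Q_P)\ge M-1$ and $\F_{Q_P}$ refines $\NF(\OO(P))$.
\end{lemma}

\begin{proof}
A path in $G$ contains at most $N-2$ arrows of gain $M$, so its gain is at most $(N-1)M$. Give the covers at $\hat0$ the \emph{mark} $0$, the $j$th tooth the mark $j$, and the other chains ending at $\hat1$ the mark $\mu$. Let $\zeta$ be a cycle of $Q_P$ that leaves $\star$ along a chain with mark $m$ and returns along one with mark $m'>m$. Adding up lengths gives
\[
\one(\zeta)=m'-m-\gamma(\zeta),
\]
where $\gamma(\zeta)$ is the sum of the $\gamma_e$ over the second legs that $\zeta$ descends, minus the sum over those that it ascends.

If $m,m'\in J$, then $\zeta$ consists of two teeth and part of the spine, so $\gamma(\zeta)=0$. In all other cases $m'-m>(N-1)M$. Since $m\ne\mu$, the legs used by $\zeta$ are those of a path in $G$, possibly followed by one ascending leg. Hence $\gamma(\zeta)\le(N-1)M$. So $\one(\zeta)>0$ in every case.

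In particular every zigzag has positive height, and Theorem~\ref{t:refine} gives the refinement. Moreover $\one$ vanishes on tight cycles, so no tight cycle contains a tooth. The divisors $D_a$ of the top arrows of the teeth are therefore Cartier. Their classes are linearly independent, as one sees by evaluating them on the maximal chains that follow the spine and then a tooth.
\end{proof}

\begin{lemma}\label{l:yes}
If $G_0$ has a Hamiltonian path, then $\rho(Q_P)=1$ and $\F_{Q_P}$ does not refine $\NF(\OO(P))$.
\end{lemma}

\begin{proof}
Let $c$ be Cartier. At the solution $g=0$ of \eqref{e:system}, all chains are tight except those ending at $\hat1$ and the second legs with $\gamma_e>0$. After adding a principal divisor, we may assume that $c$ vanishes on the tight chains. Let $c_e$ be the sum of $c$ along the second leg of $e$, and let $\tau_j$ be its sum along the $j$th tooth.

Next take $g=0$ on $y_1,\dots,y_{\mu-2}$ and $g=\mu$ elsewhere. The first legs, the second legs of gain $0$ and the bridge are tight, and they connect all the $z_e$ and $y_{\mu-1}$. The chains from these elements to $\hat1$ are also tight. So $c$ has the same sum $\tau$ along all of the latter. The class of $c$ is determined by the numbers $c_e$, $\tau_j$ and $\tau$. We show that these are determined by $\lambda:=c_{e_0}$.

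Any function $g$ from the vertices of $G$ to $[0,\mu]$ extends to a solution of \eqref{e:system} with $g(z_e)=\max\{g(v),g(w)-\gamma_e\}$: put $g(y_{\mu-1})=\mu$ and $g=0$ on the rest of the spine. Both legs of $e:v\to w$ are then tight whenever $g(w)=g(v)+\gamma_e$. If $g(o)=j\in J$, we may instead put $g(y_i)=j$ for $i\ge j-2$ and $g(y_i)=0$ for $i<j-2$. This makes the route from $o$ to $\hat1$ along the bridge, the spine and the $j$th tooth tight. We apply this three times. Each time $g$ is given by the accumulated gain along a path or cycle of $G$, and is $0$ at the other vertices of $G$. Arrows of gain $0$ serve as links.

First, let $e=e_i$ with $1\le i\le q$, or let $e$ have gain $M$ and put $i=q+1$. A cycle of $G$ that runs forwards along $e_0,\dots,e_{i-1}$ and then backwards along $e$ has total gain $0$, and its accumulated gains lie in $[0,M]$. It gives a tight cycle of $Q_P$, so $c_e=c_{e_0}+\dots+c_{e_{i-1}}$. By induction $c_e=\gamma_e\lambda$ for all $e$.

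Second, for each $j\in J$ there is a path $\pi_j$ in $G\setminus\{o\}$ of gain $j$. It follows the Hamiltonian path, and then runs forwards along some of the $e_i$ whose gains add up to $j-(N-1)M$. Start with $g=0$, follow $\pi_j$ and link to $o$, so that $g(o)=j$. We get a tight zigzag that ends with the $j$th tooth. Hence $\tau_j=j\lambda$. Since $H$ is nonzero on this tight cycle, $H$ is not Cartier, and the refinement fails by \eqref{e:H}.

Third, fix $j\in J$, start at $o$ with $g(o)=j$, and follow $\pi_{\mu-j}$ to a vertex $v$ with $g(v)=\mu$. Continue to $\hat1$ through $z_e$, where $e$ is an unused arrow of gain $0$ at $v$. Together with the route from $o$ through the $j$th tooth, this is a tight cycle. Hence $\tau=\tau_j+(\mu-j)\lambda=\mu\lambda$.

Thus $\rho(Q_P)\le1$, and equality holds because $Y(\F_{Q_P})$ is projective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
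We may assume that $\varepsilon<1$. Fix an integer $k>4/\varepsilon$, and choose $q$ with $N^k\le M<2N^k$. The poset $P$ is built in polynomial time, and it has $n=O(N(N+q)^2M)$ elements. For large $N$ this gives $n\le N^4M\le M^{1+\varepsilon}$, and therefore $n^{1-\varepsilon}\le M^{1-\varepsilon^2}\le M-1$. By Lemmas~\ref{l:no} and~\ref{l:yes}, we are in case (1) if $G_0$ has a Hamiltonian path and in case (2) if it has none.
\end{proof}

\end{document}
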